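# On the mean values of $\Delta^k(t)|\zeta(\frac12+it)|^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta(x)$ be the error term in the Dirichlet divisor problem. For fixed $\alpha>0$ and $2\le k\le 9$ we evaluate $\int_0^T\Delta^k(\alpha t)|\zeta(\frac12+it)|^2dt$ with error $O(T^{1+k/4-\eta_k+\varepsilon})$, where
$$\eta_2=\eta_3=\tfrac14,\quad \eta_4=\tfrac15,\quad \eta_5=\tfrac1{18},\quad \eta_6=\tfrac2{93},\quad \eta_k=2^{1-k}\ \ (k=7,8,9).$$
This improves every exponent of Ivić and Zhai and adds the case $k=9$. For $k=2,3$ no exponent larger than $1/4$ is valid for all $\alpha$. We also reduce the error in the fourth moment of $\Delta(x)$ to $O(T^{9/5+\varepsilon})$.

## 1. Introduction

Write $d(n)$ for the divisor function and $\gamma$ for Euler's constant. We are concerned with the two error terms
$$\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),$$
$$E(T)=\int_0^T|\zeta(\tfrac12+it)|^2dt-T\Big(\log\frac T{2\pi}+2\gamma-1\Big).$$
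The second definition gives
$$|\zeta(\tfrac12+it)|^2=\mathcal L(t)+E'(t),\qquad \mathcal L(t):=\log\frac t{2\pi}+2\gamma. \tag{1.1}$$

Mean values that mix the divisor problem with $|\zeta(\frac12+it)|^2$ were studied by Ivić [6]. Ivić and Zhai [8] then proved, for $2\le k\le8$, that
$$\int_1^T\Delta^k(t)|\zeta(\tfrac12+it)|^2dt=T^{1+k/4}\big(c_1(k)\log T+c_2(k)\big)+O(T^{1+k/4-\eta_k+\varepsilon}), \tag{1.2}$$
with the exponents tabulated in Section 2. Zhai's recent survey [17] records the same exponents. It is noted in [8, Remarks 2 and 3] that the method applies to $\Delta(\alpha t)$ for every $\alpha>0$, and an omega-result for the error is asked for.

By (1.1), one part of the problem is the evaluation of $\int_0^T\Delta^k(t)\,dt$. For $k\ge3$ this was studied by Tsang [14], Heath-Brown [2], Zhai [16] and Ivić–Sargos [7]. For $k=4$ the best saving listed in [17] is $T^{1/8}$, due to Kong [10]. For larger $k$ see [11], [12] and the references in [17].

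## 2. Statement of results

Put $e(x)=e^{2\pi ix}$, and define
$$B_k=(2\sqrt2\,\pi)^{-k}\sum_{\sigma\in\{\pm1\}^k}\cos\Big(\frac\pi4\sum_i\sigma_i\Big)\sum_{\sigma_1\sqrt{n_1}+\dots+\sigma_k\sqrt{n_k}=0}\ \prod_{i=1}^k\frac{d(n_i)}{n_i^{3/4}},\qquad C_k=\frac{4B_k}{k+4}.$$
The series converges by Lemma 5 below. Set
$$R_k(T,\alpha)=\int_0^T\Delta^k(\alpha t)|\zeta(\tfrac12+it)|^2dt-C_k\alpha^{k/4}T^{1+k/4}\Big(\log\frac T{2\pi}+2\gamma-\frac4{k+4}\Big).$$
The subtracted term equals $B_k\int_0^T(\alpha t)^{k/4}\mathcal L(t)\,dt$.

**THEOREM 1.** *For fixed $\alpha>0$ and every integer $2\le k\le9$,*
$$R_k(T,\alpha)\ll_{\alpha,\varepsilon}T^{1+k/4-\eta_k+\varepsilon},$$
*where $\eta_k$ is given in the last row of the following table.*

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| Ivić–Zhai [8] | 3/20 | 1/10 | 1/10 | 3/80 | 35/4742 | 17/6312 | 8/9433 | none |
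| $\eta_k$ | **1/4** | **1/4** | **1/5** | **1/18** | **2/93** | **1/64** | **1/128** | **1/256** |

From now on $\eta_k$ denotes the new exponent. The two summands in (1.1) are treated separately.

**THEOREM 2.** *For fixed $\alpha>0$, $\lambda\in\mathbb R$ and $2\le k\le9$,*
$$\int_0^T\Delta^k(\alpha t)\,e(\lambda\sqrt t)\,E'(t)\,dt\ll T^{1+k/4-\kappa_k+\varepsilon},\qquad \kappa_k=\min\Big(\frac14,\frac{262-27k}{724}\Big).$$

**THEOREM 3.** *For $2\le k\le 9$,*
$$\int_0^T\Delta^k(t)\,dt=C_kT^{1+k/4}+O(T^{1+k/4-\eta_k+\varepsilon}).$$

The cases $k=2,3$ of Theorem 3 are known (see [17]). Since $\kappa_k\ge\eta_k$, Theorem 1 follows from (1.1), Theorem 2 with $\lambda=0$, and Theorem 3 with partial integration.

In the opposite direction we prove the following.

**THEOREM 4.** *Let $k\in\{2,3,4\}$.*

(i) *For every $\alpha>0$ we have $R_k(T,\alpha)=\Omega(T^{(k+2)/4}\log T)$.*

(ii) *Let $\psi(T)$ be any positive function tending to $0$. Then $R_k(T,\alpha)=\Omega(\psi(T)T^{(k+3)/4})$ for all $\alpha>0$ outside a set of the first Baire category.*

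*In particular, the exponents $\eta_2=\eta_3=1/4$ in Theorem 1 are best possible.*

**Remark 1.** This optimality refers to Theorem 1 as a statement about all $\alpha$. For the single value $\alpha=1$ and $k=2,3$, we prove only that the best exponent lies between $1/4$ and $1/2$. For $k=4$ the best exponent valid for all $\alpha$ lies between $1/5$ and $1/4$, and we have not closed this gap. We make no claim of optimality for $k\ge5$.

**Remark 2.** In [8], Voronoï's series is truncated and its tail is estimated in absolute value against $|\zeta|^2$. We avoid that loss. A theorem of Jutila says, roughly, that $E$ has half a derivative in mean square. Lemma 10 shows the same for $\Delta^2$ and $\Delta^3$. The two facts are then paired by the standard Littlewood–Paley argument. The new ingredient for $k=4$ is Lemma 9, which counts small nonzero sums of four square roots.

## 3. The necessary lemmas

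Throughout, $T$ is large, $X=T^{1/2}$, and $f\lessapprox g$ means $f\ll_\varepsilon T^\varepsilon g$ for every $\varepsilon>0$. The letters $M,N,N_i$ denote numbers among $1,2,4,\dots$, and $n\sim N$ means $N\le n<2N$. We write
$$\|f\|_p=\Big(\frac1T\int_T^{2T}|f(t)|^pdt\Big)^{1/p},\qquad S_N(x)=\sum_{n\sim N}e(x\sqrt n),$$
$$D(t)=t^{-1/4}\Delta(t),\qquad D_N(t)=\frac1{\pi\sqrt2}\sum_{n\sim N}\frac{d(n)}{n^{3/4}}\cos\Big(4\pi\sqrt{nt}-\frac\pi4\Big).$$
For finitely many real $\omega_j$ and $|c_j|\le1$, Fejér's kernel gives the familiar inequalities
$$\frac1Y\int_0^Y\Big|\sum_jc_je(\omega_jx)\Big|^2dx\ll\#\{(i,j):|\omega_i-\omega_j|\le1/Y\}, \tag{3.1}$$
$$\#\{j:|\omega_j|\le1/Y\}\ll\frac1Y\int_0^Y\Big|\sum_je(\omega_jx)\Big|\,dx. \tag{3.2}$$

The first four lemmas are quoted from the literature.

**LEMMA 1** (Voronoï; see [4, Chapter 3]). *For $t\asymp T$ and $1\le y\le T$,*
$$D(t)=\sum_{N\le y}D_N(t)+O(T^{1/4+\varepsilon}y^{-1/2}).$$
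*Consequently $D_N(t)\lessapprox\min(N^{1/4},T^{1/4}N^{-1/2})\le T^{1/12}$ for $N\le T$, and $D(t)\lessapprox T^{1/12}$.*

**LEMMA 2.** *Let $A=262/27$. Then $E(T)\ll T^{1/3}$,*
$$\int_0^T\big(|\Delta(t)|^A+|E(t)|^A\big)dt\lessapprox T^{1+A/4},\qquad \int_0^T|\zeta(\tfrac12+it)|^4dt\lessapprox T,$$
$$\int_T^{2T}\big(E(t+h)-E(t)\big)^2dt\lessapprox Th\qquad(1\ll h\le X/2). \tag{3.3}$$

The bound (3.3) is Jutila's [9]; see also [5]. The others are contained in [8, Lemmas 1–3].

**LEMMA 3** (see Heath-Brown [2]). *We have $\|D\|_9\ll1$. Moreover, both*
$$\limsup_{T\to\infty}\Big\|D-\sum_{N\le y}D_N\Big\|_2$$
*and*
$$\limsup_{T\to\infty}\Big\|\frac{E(t)}{t^{1/4}}-\Big(\frac2\pi\Big)^{1/4}\sum_{n\le y}\frac{(-1)^nd(n)}{n^{3/4}}\cos\Big(\sqrt{8\pi nt}-\frac\pi4\Big)\Big\|_2$$
*tend to $0$ as $y\to\infty$.*

**LEMMA 4** (Robert–Sargos [13, Theorem 2]). *Fix a real $\beta\ne0,1$. The number of integer quadruples in $(K,2K]^4$ with $|m_1^\beta+m_2^\beta-m_3^\beta-m_4^\beta|\le\delta K^\beta$ is $\ll K^\varepsilon(K^2+\delta K^4)$.*

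By (3.1) and a splitting into dyadic ranges, it follows that for $|c_m|\le1$
$$\frac1Y\int_0^Y\Big|\sum_{m\asymp K}c_me(um^\beta)\Big|^4du\ll K^\varepsilon\Big(K^2+\frac{K^{4-\beta}}Y\Big). \tag{3.4}$$

Given $N_1\ge\dots\ge N_k$, consider the sums $\omega=\pm\sqrt{n_1}\pm\dots\pm\sqrt{n_k}$ with $n_i\sim N_i$. Let $\mathcal N^*(\delta)$ count the choices of integers and signs with $|\omega|\le\delta$, and let $\mathcal N(\delta)$ count those with $0<|\omega|\le\delta$. Put
$$\Pi=N_1\cdots N_k,\qquad L=\prod_{i=2}^kN_i^{2^{k-i-1}}.$$
The next lemma is of a standard type; compare [2], [10], [16].

**LEMMA 5.** *If $\omega\neq0$, then $|\omega|\gg_k1/L$. Also $\mathcal N^*(0)\ll_{k,\varepsilon}\Pi^{1/2+\varepsilon}$.*

*Proof.* Suppose $0<|\omega|\le1$. Every other conjugate of the algebraic integer $\omega^2$ has the form $\omega_S^2$, where $\omega_S$ arises by reversing the signs indexed by a nonempty set $S\subseteq\{2,\dots,k\}$. There are $2^{k-i}$ sets with least element $i$, and for these $\omega_S\ll N_i^{1/2}$. The norm of $\omega^2$ is at least $1$, which gives the first claim.

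If $\omega=0$, write $n_i=q_im_i^2$ with $q_i$ squarefree. By the linear independence of square roots, each value $q$ that occurs does so on a set $I$ of at least two indices. For a fixed partition of the indices, the part $I$ allows at most
$$\sum_{q<2N_1}\prod_{i\in I}(2N_i/q)^{1/2}\ll\log(2N_1)\prod_{i\in I}N_i^{1/2}$$
choices. This gives the second claim. ∎

**LEMMA 6.** *For $Y\ge1$ we have*
$$\int_1^Y|S_N(x)|^4dx\ll YN^{2+\varepsilon}. \tag{3.5}$$
*For $2\le k\le4$ and $\delta>0$ we have*
$$\mathcal N^*(\delta)\ll N_1^\varepsilon\big(\delta\,\Pi N_1^{-1/2}+\Pi^{1/2}\big). \tag{3.6}$$

The passage to a dual sum in the proof follows [13]; see also [15] for discrete moments.

*Proof.* The Kusmin–Landau inequality gives
$$S_N(x)\ll\min(N,N^{1/2}/x)\qquad(0<x\le N^{1/2}). \tag{3.7}$$
For (3.5) it is enough to integrate over $[Y,2Y]$. If $Y\le\frac12N^{1/2}$ we use (3.7). If $Y\ge N^{3/2}$ we use (3.4) with $\beta=\frac12$.

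In the remaining range put $K=YN^{-1/2}$, so that $\frac12<K<N$. Van der Corput's $B$-process [1, Lemma 3.6] gives
$$S_N(x)=\frac{x\,e(-1/8)}{\sqrt2}\sum_{x/\sqrt{8N}\le m\le x/\sqrt{4N}}m^{-3/2}e\Big(\frac{x^2}{4m}\Big)+O(N^{1/2}).$$
Here $K/3\le m\le K$ and $xm^{-3/2}\asymp(N/K)^{1/2}$. Completing the sum removes the dependence of the range on $x$, at the cost of a logarithm and of unimodular coefficients. Substitute $u=x^2/4$ and apply (3.4) with $\beta=-1$ and $Y^2$ in place of $Y$. The integral is
$$\ll YN^\varepsilon(N/K)^2(K^2+K^5Y^{-2})\ll YN^{2+\varepsilon},$$
since $K^3Y^{-2}=K/N<1$. This proves (3.5).

If $\delta\ge1$, then (3.6) follows by fixing all variables except $n_1$. If $\delta<1$, then (3.2) gives
$$\mathcal N^*(\delta)\ll\delta\int_0^{1/\delta}\prod_i|S_{N_i}(x)|\,dx.$$
On $[0,1]$ use (3.7) for $S_{N_1}$ and the trivial bound for the other factors. On $[1,1/\delta]$ use Hölder's inequality and (3.5). ∎

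Call $P_N(t)=N^{-3/4}\,\mathrm{Re}\sum_{n\sim N}c_ne(2\sqrt{nt})$ a *block* if $c_n\lessapprox1$. Thus $D_N$ is a block. By (3.1) and (3.6), blocks with $M,N\le T$ satisfy
$$\|P_N\|_2^2\lessapprox N^{-1/2},\qquad \|P_MP_N\|_2^2\lessapprox(MN)^{-1/2}+M^{1/2}/X. \tag{3.8}$$

**LEMMA 7.** *Let $\nu_p(N,Y)=N^{-3/4}\big(Y^{-1}\int_0^Y|S_N(x)|^pdx\big)^{1/p}$. Then*
$$\nu_p(N,Y)\ll N^{-(10-p)/(6p)+\varepsilon}\qquad(4\le p\le10,\ \ Y\gg N^2), \tag{3.9}$$
$$\nu_p(N,Y)\ll N^{-1/4+\varepsilon}\qquad(p=6,8,\ \ Y\gg N^{2^{p-2}}). \tag{3.10}$$
*Also $\|D_N\|_{10}\lessapprox1$ for $N\le T^{1/4}$.*

*Proof.* For even $p$, (3.1) and (3.2) show that $Y^{-1}\int_0^Y|S_N|^p$ is comparable to a counting function that does not increase with $Y$. So for $p=4,10$ we may take $Y=N^2$.

By (3.7), $\int_0^1|S_N|^p\ll N^{p-1/2}$. For $1\le x\le N^2$, the exponent pair $(\frac16,\frac23)$ and (3.7) give $S_N(x)\ll N^{11/12}$. With (3.5), the fourth and tenth power means are therefore $\ll N^{2+\varepsilon}$ and $\ll N^{15/2+\varepsilon}$. Hölder's inequality now gives (3.9). The bound for the counting function with $p=10$, inserted in (3.1), gives the last assertion.

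In (3.10) we have $L=N^{2^{p-2}-1/2}$. Hence, for large $N$, only solutions with $\omega=0$ are counted, and Lemma 5 applies. ∎

In the next two lemmas $\|x\|$ is the distance from $x$ to the nearest integer. The use of congruences modulo $z^2$ goes back to Hooley's work on Pell's equation [3].

**LEMMA 8.** *Let $V,Z\ge1$ and $0<\rho<\frac12$. Let $\mathcal T(Z,\rho)$ count the pairs of positive integers $v\le V$, $z\le Z$ with $v$ not a square and $\|z\sqrt v\|\le\rho$. Then*
$$\mathcal T(Z,\rho)\ll(VZ)^\varepsilon\big(\rho ZV+V^{3/5}(\rho Z^2)^{4/5}\big).$$

*Proof.* Let $p$ be the integer nearest to $z\sqrt v$, and put $j=p^2-z^2v$. Then
$$0<|j|\le3\rho zV^{1/2},\qquad 0<p\le2zV^{1/2},\qquad p^2\equiv j\pmod{z^2},$$
and $z,j,p$ determine $v$. The congruence has $\ll z^\varepsilon(j,z^2)^{1/2}$ roots, and $\sum_{0<|j|\le J}(j,z^2)\le2Jd(z^2)$. Each root gives $O(1+V^{1/2}/z)$ values of $p$. Summing over $z$, we get
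$$\mathcal T(Z,\rho)\ll Z^\varepsilon(\rho ZV+Q),\qquad Q:=\rho Z^2V^{1/2}. \tag{3.11}$$

Now fix $v$, and consider the integer points $(z,p)$ in the parallelogram $|z|\le Z$, $|p-z\sqrt v|\le\rho$, of area $4\rho Z$. If two of them are linearly independent, their number is $O(\rho Z)$ by Pick's theorem. Otherwise they are multiples of one primitive point. If at least $m$ of them then have $z>0$, that primitive point is counted by $\mathcal T(Z/m,\rho/m)$. Hence
$$\mathcal T(Z,\rho)\ll\rho ZV+\sum_{m\le Z}\min\big(V,\mathcal T(Z/m,\rho/m)\big).$$
Insert (3.11) and use $\min(V,Qm^{-3})\le V^{1/5}Q^{4/5}m^{-12/5}$. ∎

**LEMMA 9.** *For $k=2,3,4$ and $\delta>0$,*
$$\mathcal N(\delta)\ll N_1^\varepsilon\big(\delta\,\Pi N_1^{-1/2}+\delta^{2\eta_k}\Pi^{3/4}\big).$$

*Proof.* For $k=2,3$ we have $L\le\Pi^{1/2}$. So $\mathcal N(\delta)>0$ forces $\Pi^{1/2}\ll\delta^{1/2}\Pi^{3/4}$, and (3.6) suffices.

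Let $k=4$. By (3.6) we may assume $\delta\le c_0\Pi^{-5/8}$, with $c_0$ a small constant. We may also assume $\mathcal N(\delta)>0$, so that $N_2\asymp N_1=:N$. Put
$$V=N_3N_4,\qquad \rho=c_1\delta NN_3^{1/2},$$
where the large constant $c_1$ is chosen before $c_0$. Then
$$\rho N_4\ll c_0c_1N^{-1/4}N_3^{-1/8}N_4^{3/8}\le c_0c_1. \tag{3.12}$$

Write $\omega=\phi-\xi$, where $\phi=\pm\sqrt{n_1}\pm\sqrt{n_2}$ and $\xi=\pm\sqrt{n_3}\pm\sqrt{n_4}$. If $n_3n_4$ is a square, then $\xi^2$ is an integer $\ll N_3$. Lemma 5 with two or three terms then gives $\delta NN_3^{1/2}\gg1$. If $\{n_1,n_2\}=\{n_3,n_4\}$, then $\delta\gg N^{-1/2}$. Both cases contradict (3.12), so neither occurs.

Fix $n_3,n_4$ and their signs, and let $\mu=\xi^2$. Since $n_3\ne n_4$, we have $\mu\gg1/N_4$. Thus $\rho<\min(\frac12,\mu)$ by (3.12).

Put $s=n_1+n_2$ and $r=|n_1-n_2|$. The polynomial $u^2-2su+r^2$ has the roots $(\sqrt{n_1}\pm\sqrt{n_2})^2$, and one of them is $\phi^2=\mu+O(\delta N_3^{1/2})$. Therefore
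$$|\mu^2-2s\mu+r^2|\le\rho/2,\qquad 1\le s\le4N,\quad 0\le r\le2N. \tag{3.13}$$
Let $J$ be the number of integer pairs $(s,r)$ satisfying (3.13). One such pair is $(n_3+n_4,|n_3-n_4|)$, and it does not come from a solution. So the number of solutions with the given $\xi$ is $O(J-1)$.

Two distinct pairs satisfy
$$|r^2-r'^2-2(s-s')\mu|\le\rho.$$
As $\rho<\min(\frac12,\mu)$, we have both $s\neq s'$ and $r\ne r'$. The difference $s-s'$ determines the nonzero integer $r^2-r'^2$, and hence determines both pairs in $O(N^\varepsilon)$ ways. Since $2\mu\equiv\pm\sqrt{16n_3n_4}\pmod1$, we obtain
$$J(J-1)\ll N^\varepsilon\,\#\{1\le z\le4N:\|z\sqrt{16n_3n_4}\|\le\rho\}.$$

Sum over $n_3,n_4$, using Cauchy's inequality, the divisor bound and Lemma 8. This gives
$$\mathcal N(\delta)\ll N^\varepsilon\big((\rho N)^{1/2}V+V^{4/5}(\rho N^2)^{2/5}\big),$$
and so
$$\mathcal N(\delta)\ll N^\varepsilon\Pi^{3/4}\Big(\delta^{1/2}\frac{N_3^{1/2}N_4^{1/4}}{N^{1/2}}+\delta^{2/5}\frac{N_3^{1/4}N_4^{1/20}}{N^{3/10}}\Big).$$
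Finally $N_4^{1/4}\le\Pi^{1/16}\le\delta^{-1/10}$, so the bracket is $O(\delta^{2/5})$. ∎

**LEMMA 10.** *For $1\ll h\ll X$,*
$$\iint_{\substack{T\le t,t'\le2T\\|t-t'|\le h}}\big(1+D(t)^4\big)\big(D(t')-D(t)\big)^2dt\,dt'\lessapprox Xh^2.$$

*Proof.* Substitute $t'=(\sqrt t+s)^2$, so that $|s|\le h/X$ and $dt'\ll X\,ds$. For fixed $s$ put $U(t)=D(t')-D(t)$. Lemma 1 gives $D^2\lessapprox1+\sum_{M\le X}D_M^2$. It therefore suffices to show that
$$\|U\|_2^2\lessapprox h/X,\qquad \|D_M^2U\|_2^2\lessapprox h/X\quad(M\le X). \tag{3.14}$$

By Lemma 1,
$$U=\sum_{N\le T}\min(1,hN^{1/2}/X)\,P_N+O(T^{-1/4+\varepsilon})$$
with suitable blocks $P_N$. Now (3.8) gives the first bound in (3.14), and also
$$\|D_MU\|_2^2\lessapprox\frac{h+M}{XM^{1/2}}. \tag{3.15}$$

**Case 1: $M\le h$.** Multiply (3.15) by the pointwise bound $D_M^2\lessapprox M^{1/2}$.

**Case 2: $M>h$ and $M\ge T/h^2$.** Multiply (3.15) by $D_M^2\lessapprox X/M$. The result is $\lessapprox M^{-1/2}\le h/X$.

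**Case 3: $h<M<T/h^2$.** The divisor bound gives $\Delta(t')-\Delta(t)\lessapprox h$, so $U^2\lessapprox h^2/X$. By (3.8),
$$\|D_M^2U\|_2^2\lessapprox\frac{h^2}X\Big(\frac1M+\frac{M^{1/2}}X\Big)\ll\frac hX.\qquad∎$$

**LEMMA 11.** *For fixed $\alpha>0$ and $A=262/27$,*
$$\int_T^{2T}|D(\alpha t)|^A|\zeta(\tfrac12+it)|^2dt\lessapprox T.$$

*Proof.* The set where $|\Delta(\alpha t)|\le T^{1/4}$ contributes $\lessapprox T$. Consider next the set where $V<|\Delta(\alpha t)|\le2V$, with $T^{1/4}\le V\ll T^{1/2}$. Cover it by non-overlapping intervals $I=[a,a+H]$ that meet it, where $H=VT^{-\varepsilon}$. By the divisor bound, $|\Delta(\alpha t)|\asymp V$ on $I^*=[a-H,a+2H]$.

Enlarge $I$ to $[a-u,a+H+u]$, apply (1.1), and average over $0\le u\le H$. This gives
$$\int_I|\zeta(\tfrac12+it)|^2dt\ll H\log T+\frac1H\int_{I^*}|E(t)|\,dt.$$
Hence
$$\int_I|\Delta(\alpha t)|^A|\zeta(\tfrac12+it)|^2dt\lessapprox\int_{I^*}\big(|\Delta(\alpha t)|^A+|\Delta(\alpha t)|^{A-1}|E(t)|\big)dt.$$
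Sum over $I$ and over $O(\log T)$ values of $V$, and apply Hölder's inequality and Lemma 2. ∎

## 4. Proof of Theorem 2

By partial integration and dyadic summation, it is enough to prove that
$$\int_T^{T'}D^k(\alpha t)\,e(\lambda\sqrt t)\,E'(t)\,dt\lessapprox T^{1-\kappa_k}\qquad(T\le T'\le2T). \tag{4.1}$$
Let $F$ be any real function with
$$F(0)=0,\qquad |F(u)-F(u')|\ll(1+u^2+u'^2)|u-u'|. \tag{4.2}$$
We first show, uniformly in $F$, that
$$\int_T^{T'}F(D(\alpha t))\,e(\lambda\sqrt t)\,E'(t)\,dt\lessapprox T^{3/4}. \tag{4.3}$$

Let $G(t)=F(D(\alpha t))e(\lambda\sqrt t)$ on $[T,T']$ and $g(t)=E'(t)$ on $[T,2T]$, both extended by zero. Lemmas 1 and 2 give
$$\sup|G|^2\lessapprox X,\qquad \int|G|^2\lessapprox T,\qquad \int|g|^2\lessapprox T. \tag{4.4}$$

For $1\le h\le X$ we claim that
$$\iint_{|t-t'|\le h}|G(t)-G(t')|^2dt\,dt'\lessapprox Xh^2.$$
Pairs separated by an endpoint of $[T,T']$ contribute $\ll h^2\sup|G|^2$. The variation of $e(\lambda\sqrt t)$ contributes $\ll h(h/X)^2\int|G|^2\lessapprox h^3$. The variation of $F(D(\alpha t))$ is covered by (4.2) and by Lemma 10, applied with $\alpha T$ and $\alpha h$. This proves the claim.

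We have $\int_{-h}^h|e(u\xi)-1|^2du\gg h$ when $|\xi|\ge1/h$. Plancherel's theorem therefore gives
$$\int_{|\xi|\ge1/h}|\widehat G(\xi)|^2d\xi\lessapprox Xh. \tag{4.5}$$

For $g$ we argue as in Gallagher's lemma. Plancherel's theorem, (3.3), and the bound $E(t)\ll t^{1/3}$ near the endpoints give
$$\int_{|\xi|\le2/h}|\widehat g(\xi)|^2d\xi\ll\frac1{h^2}\int\Big|\int_t^{t+h/4}g(u)\,du\Big|^2dt\lessapprox\frac Th. \tag{4.6}$$

The integral in (4.3) equals $\int\widehat G\,\overline{\widehat g}$. Let $h$ run over $1,2,4,\dots,h_0$, where $X/2<h_0\le X$, and apply Cauchy's inequality with (4.4)–(4.6).

- Each range $1/h\le|\xi|\le2/h$ contributes $\lessapprox(Xh\cdot T/h)^{1/2}=T^{3/4}$.
- The range $|\xi|\ge2$ contributes $\lessapprox(XT)^{1/2}=T^{3/4}$.
- The range $|\xi|\le1/h_0$ contributes $\lessapprox(T\cdot T/X)^{1/2}=T^{3/4}$.

This proves (4.3). The choice $F(u)=u^k$ gives (4.1) for $k=2,3$.

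For $4\le k\le9$ and $v\ge1$, put $F_v(u)=\big(\max(-v,\min(u,v))\big)^k$. Then $v^{3-k}F_v$ satisfies (4.2), and $|u^k-F_v(u)|\le v^{k-A}|u|^A$. By (4.3), (1.1) and Lemmas 2 and 11, the integral in (4.1) is
$$\lessapprox v^{k-3}T^{3/4}+v^{k-A}T.$$
Choose $v^{A-3}=T^{1/4}$. Since $(A-k)/(4(A-3))=(262-27k)/724$, we obtain (4.1). ∎

## 5. Proof of Theorem 3

It suffices to prove, for $T\le T'\le2T$, that
$$\int_T^{T'}D^k(t)\,dt=B_k(T'-T)+O(T^{1-\eta_k+\varepsilon}). \tag{5.1}$$
Let $\mathbf N=(N_1,\dots,N_k)$, ordered so that $T\ge N_1\ge\dots\ge N_k$. Expand the cosines and use
$$\int_T^{T'}e(2\omega\sqrt t)\,dt\ll T\min\big(1,(X|\omega|)^{-1}\big).$$
This gives
$$\int_T^{T'}\prod_iD_{N_i}(t)\,dt=B(\mathbf N)(T'-T)+O(T^{1+\varepsilon}\mathcal E),\qquad \mathcal E:=\Pi^{-3/4}\sup_{\delta\ge1/X}\frac{\mathcal N(\delta)}{X\delta}. \tag{5.2}$$
Here $B(\mathbf N)$ is the part of the series $B_k$ with $n_i\sim N_i$. Lemma 5 gives $B(\mathbf N)\ll\Pi^{-1/4+\varepsilon}$. Hence restricting that series to $N_1\le y$ changes it by $O(y^{-1/4+\varepsilon})$.

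### The case $k\le4$

Apply Lemma 1 with $y=T$. By Lemma 2, this introduces an error $\lessapprox T^{3/4}$ in (5.1). Lemma 9 gives
$$\mathcal E\lessapprox(N_3\cdots N_k)^{1/4}X^{-1}+T^{-\eta_k}.$$
This is sufficient unless $k=4$ and $N_3>T^{3/5}$. In that case $B(\mathbf N)\lessapprox T^{-9/20}$. Also, by (3.8) and Lemma 1, the integral in (5.2) is at most
$$T\,\|D_{N_1}\|_2\|D_{N_2}\|_2\|D_{N_3}\|_\infty\|D_{N_4}\|_\infty\lessapprox T^{1-3/10-1/20+1/12}\le T^{4/5}.$$
Summing over the $O(\log^kT)$ choices of $\mathbf N$ proves (5.1).

### The case $5\le k\le9$

As in [14] and [16], we first shorten Voronoï's sum. Put $D^\flat=\sum_{N\le T^{1/4}}D_N$. Lemma 7 gives $\|D^\flat\|_{10}\lessapprox1$. Lemma 1 and (3.8) give $\|D-D^\flat\|_2\lessapprox T^{-1/16}$.

The number $\vartheta=16\eta_k$ satisfies $\vartheta\le1$ and $\vartheta/2+(k-\vartheta)/A\le1$. Since
$$D^k-(D^\flat)^k\ll|D-D^\flat|^\vartheta\big(|D|+|D^\flat|\big)^{k-\vartheta},$$
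Hölder's inequality gives $\|D^k-(D^\flat)^k\|_1\lessapprox T^{-\eta_k}$. The truncation of $B_k$ costs $\lessapprox T^{-1/16}$. So it remains to show that $\mathcal E\lessapprox T^{-\eta_k}$ when $N_1\le T^{1/4}$.

If $N_1/N_2$ exceeds a suitable constant, then $|\omega|\gg N_1^{1/2}$ always, and
$$\mathcal E\ll N_1^{(k-2)/4}X^{-1}\le T^{-1/16}.$$
We may therefore assume $N_1\asymp N_2$. Then $L\gg N_1^{2^{k-3}}$.

Put $Y=\min(X,cL)$ with $c$ a large constant, and note that $Y\gg N_1^2$. By Lemma 5, only $\delta\ge1/Y$ matters in (5.2). Thus (3.2) and Hölder's inequality give
$$\mathcal E\ll\frac{\Pi^{-3/4}}X\int_0^Y\prod_i|S_{N_i}(x)|\,dx\ll\min\Big(1,\frac LX\Big)\prod_i\nu_{p_i}(N_i,Y)$$
whenever $\sum1/p_i=1$. It is therefore enough to bound the last product by $T^\varepsilon/W$, where
$$W\gg L^{2\eta_k}\qquad\text{or}\qquad W\gg T^{\eta_k}.$$

**For $k=5$,** take $(p_i)=(4,4,4,\frac{20}3,10)$. Then (3.9) gives $W=(N_1N_2N_3)^{1/4}N_4^{1/12}$, and
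$$W^9\ge N_2^4N_3^2N_4^{3/2}\ge L.$$

**For $k=6$,** take $(p_i)=(4,4,5,10,10,10)$. Then $W=(N_1N_2)^{1/4}N_3^{1/6}$, and
$$W^{93/4}\ge N_2^8N_3^{15/2}\ge L.$$

**For $k=7,8,9$,** begin with the respective choices
$$(4,4,10,\dots,10),\qquad(4,\tfrac{20}3,10,\dots,10),\qquad(5,10,\dots,10).$$
They give $W\gg N_1^{(10-k)/6}$, which suffices if $N_1>T^{1/32}$.

Otherwise $Y\gg N_1^{16}$. Take $p_1=\dots=p_6=6$ and the other $p_i$ infinite. By (3.10) and the trivial bound $\nu_\infty\le N^{1/4}$, we may take
$$W=(N_1\cdots N_6)^{1/4}(N_7\cdots N_k)^{-1/4}.$$
For $k=7,8$ this gives
$$W\ge(N_1N_2N_3N_4)^{1/4}\ge L^{2^{2-k}}, \tag{5.3}$$
as required. For $k=9$ it gives $W\gg N_1^{1/2}$, which suffices if $N_1>T^{1/128}$.

Finally, if $k=9$ and $N_1\le T^{1/128}$, then $Y\gg N_1^{64}$. The choice $p_1=\dots=p_8=8$, $p_9=\infty$ again gives (5.3).

This completes the proof of Theorem 3, and with it that of Theorem 1. ∎

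## 6. Proof of Theorem 4

Put $f(x)=D^k(x^2)$ and $g(x)=x^{-1/2}E(x^2)$. By Lemma 5, $\lim_{T\to\infty}\|D_N\|_{10}\ll N^{-1/4+\varepsilon}$. Interpolation between the exponents $2$ and $9$ then shows that the first approximation in Lemma 3 also holds in $\|\cdot\|_8$.

Since $k\le4$, both $f$ and $g$ are mean square limits of trigonometric polynomials. That is, they are Besicovitch $B^2$ almost periodic. Write their Fourier series as
$$f\sim\sum_\lambda a(\lambda)e(\lambda x),\qquad g\sim\sum_\lambda b(\lambda)e(\lambda x).$$
Lemma 3 shows that $b(\pm\sqrt{2/\pi})\neq0$.

Let $\Lambda$ be the set of numbers $2(m\sqrt2-n\sqrt3+\theta_k)$ with integers $m,n\ge1$, where $\theta_2=0$, $\theta_3=\sqrt5$ and $\theta_4=\sqrt5+\sqrt7$. This set is dense in $\mathbb R$ and does not contain $0$. By linear independence, each $\lambda\in\Lambda$ has exactly one representation $2\sum_{i\le k}\pm\sqrt{n_i}$, up to order. Hence $a(\lambda)\ne0$ for $\lambda\in\Lambda$.

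**Proof of (i).** Suppose that $R_k(T,\alpha)=o(T^{(k+2)/4}\log T)$, and take $\lambda\in\Lambda$. Integration by parts gives
$$\int_T^{2T}(\alpha t)^{-k/4}e(-\lambda\sqrt{\alpha t})\,dR_k(t,\alpha)=o(T\log T).$$
By (1.1) and (4.1), the left side equals $(a(\lambda)+o(1))T\log T$. This is a contradiction.

**Proof of (ii).** For each $T$ the function $R_k(T,\alpha)$ is continuous in $\alpha$. So the sets
$$\{\alpha>0:\ |R_k(T,\alpha)|\le\psi(T)T^{(k+3)/4}\ \text{ for all }T\ge m\}\qquad(m=1,2,\dots)$$
are closed, and we must show that they have no interior points.

Suppose otherwise. Then $R_k(T,\beta^2)=o(T^{(k+3)/4})$ uniformly for $\beta$ in some open interval. By density, this interval contains a point $\beta_0=\sqrt{2/\pi}\,/\lambda_0$ with $\lambda_0\in\Lambda$.

Fix a smooth function $w$ supported in $(1,2)$, let $X\to\infty$, and define
$$K(\beta)=\int w(x/X)f(\beta x)\,dE(x^2),$$
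$$P(\beta)=\int w(x/X)\big(f(\beta x)-B_k\big)\mathcal L(x^2)\,2x\,dx,$$
$$H(\beta)=\int w(x/X)f(\beta x)E(x^2)\,\frac{dx}x.$$
Integration by parts gives, uniformly for $\beta$ near $\beta_0$,
$$K(\beta)+P(\beta)=\int w(x/X)(\beta x)^{-k/2}\,dR_k(x^2,\beta^2)=o(X^{3/2}).$$
After the substitution $y=\beta x$ we may differentiate $P$ and $H$ under the integral sign. We find
$$P'(\beta)\ll X^2\log X,\qquad \beta H'(\beta)=-K(\beta)+O(X^{1/2}).$$
It follows that $K(\beta_0e^{u/X})=K(\beta_0)+o(X^{3/2})$, uniformly for bounded $u$. Therefore the function $\Phi_X(u)=X^{-1/2}H(\beta_0e^{u/X})$ satisfies
$$\Phi_X(u)=\Phi_X(0)-uX^{-3/2}K(\beta_0)+o(1). \tag{6.1}$$

On the other hand,
$$\Phi_X(u)=\int w(y)y^{-1/2}f(\beta_0e^{u/X}Xy)\,g(Xy)\,dy.$$
Approximate $f$ and $g$ in mean square by finite parts of their Fourier series, and apply the Riemann–Lebesgue lemma. For each $u$ we obtain
$$\Phi_X(u)\to\Phi(u):=\int w(y)y^{-1/2}\Psi(uy)\,dy,\qquad \Psi(s):=\sum_\lambda a(\lambda)b(-\beta_0\lambda)e(\beta_0\lambda s).$$
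The last series converges absolutely, by the inequalities of Cauchy and Bessel.

Thus $\Phi$ is bounded. By (6.1) it is also affine, so it is constant. Since $w$ was arbitrary, $\Psi$ is constant. But the coefficient of $e(\beta_0\lambda_0s)$ in $\Psi$ is $a(\lambda_0)\,b(-\sqrt{2/\pi})\ne0$. This contradiction proves Theorem 4. ∎
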